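\documentclass[reqno,a4paper]{amsart}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\indbr}[1]{1_{\{#1\}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Var}{Var}
\newcommand*{\cTbar}{\overline{\mathcal{T}}}
\newcommand*{\Tbar}{\overline{\mathbf{T}}\vphantom{\mathbf{T}}}

\begin{document}

\title[The optimal weak transport cost]{The optimal weak transport cost under the convex Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, asymptotically as $n\to\infty$, the largest radial cost for which the convex Poincar\'e inequality on $\RR^n$ implies the weak transportation inequality. It is the Legendre transform of a function of Bennett type. In particular, if the Poincar\'e inequality holds with constant $\lambda$, then a quadratic-linear cost may have any slope $D<2\sqrt\lambda$, and for fixed $D$ the best constant in its quadratic part is $(1+o(1))\,n/(2\lambda\log n)$.

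This gives a sharp form of a theorem of Adamczak and Strzelecki. It also answers in the negative their questions on dimension-free constants and on the lower tails of convex Lipschitz functions.
\end{abstract}

\maketitle

\section{Introduction}

Concentration of measure for convex functions, which originates in the work of Talagrand \cite{Tal} and Maurey \cite{Mau}, holds for many measures which satisfy none of the classical functional inequalities. Since the class of convex functions is not symmetric, upper and lower deviations have to be studied separately. In this article we find out how different they can be under the Poincar\'e inequality, and what this means for the associated transportation inequalities. We first recall the relevant notions and results.

A random vector $X$ in $\RR^n$, or its law $\mu$, satisfies the \emph{convex Poincar\'e inequality} with constant $\lambda>0$ if
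\begin{equation}\label{eq:P}
\Var f(X)\le\frac1\lambda\,\EE|\nabla f(X)|^2
\end{equation}
for every convex $f\colon\RR^n\to\RR$. Here $|\cdot|$ is the Euclidean norm and $|\nabla f(x)|=\limsup_{y\to x}|f(y)-f(x)|/|y-x|$. Gozlan, Roberto, and Samson \cite{GRS} showed that \eqref{eq:P} characterizes dimension-free upper tail estimates for convex Lipschitz functions of independent copies of $X$.

Both tails are controlled by the weak transportation inequalities of Gozlan, Roberto, Samson, and Tetali \cite{GRST}. For a convex, lower semicontinuous $\theta\colon\RR^n\to[0,\infty]$ with $\theta(0)=0$, and probability measures $\mu,\nu$ with finite first moments, put
\[
\cTbar_\theta(\nu|\mu)=\inf\EE\,\theta\bigl(X-\EE(Y|X)\bigr),
\]
where the infimum runs over all pairs with $X\sim\mu$, $Y\sim\nu$. Let $H(\nu|\mu)$ be the relative entropy. The measure $\mu$ satisfies $\Tbar^+_\theta$ if $\cTbar_\theta(\nu|\mu)\le H(\nu|\mu)$ for all such $\nu$. It satisfies $\Tbar^-_\theta$ if $\cTbar_\theta(\mu|\nu)\le H(\nu|\mu)$ for all such $\nu$, and $\Tbar_\theta$ if both properties hold.

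It will be convenient to describe costs by their Legendre transforms. For a function $\psi$ on $[0,D]$ we write
\[
\theta[\psi,D](x)=\sup_{0\le s\le D}\{s|x|-\psi(s)\}.
\]
The choice $\psi(s)=Cs^2/2$ gives the quadratic-linear cost $\theta_{C,D}$, equal to $|x|^2/(2C)$ for $|x|\le CD$ and to $D|x|-CD^2/2$ otherwise.

By results of Bobkov and Ledoux \cite{BL} and of Bobkov, Gentil, and Ledoux \cite{BGL}, the Poincar\'e inequality for all smooth functions is equivalent to the classical transportation inequality with a cost $\theta_{C,D}$, and the constants do not depend on the dimension. On the real line, the equivalence of \eqref{eq:P} with $\Tbar_{\theta_{C,D}}$ for some $C,D$ is due to Gozlan, Roberto, Samson, Shu, and Tetali \cite{GRSST}, and in a dual form to Feldheim, Marsiglietti, Nayar, and Wang \cite{FMNW}. Adamczak and Strzelecki \cite[Theorem 1.3]{AS} extended it to $\RR^n$. Their proof of $\Tbar^+_{\theta_{C,D}}$ requires $D<\sqrt\lambda/64$, and for fixed $D$ it gives a worst-case constant $C$ which is exponential in $\sqrt n$. They asked whether $C$ and $D$ can be chosen in terms of $\lambda$ alone, and whether \eqref{eq:P} implies a dimension-free exponential bound for the lower tails of convex Lipschitz functions \cite[Questions 7.1 and 7.3]{AS}. We are not aware of later progress on these problems.

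We show that both answers are negative and identify the correct dependence on the dimension. Replacing $X$ by $\sqrt\lambda X$, \emph{we assume from now on that $\lambda=1$}. Under this rescaling the pair $(C,D)$ corresponds to $(C/\lambda,D\sqrt\lambda)$. For real $N\ge1$ and $s\ge0$ define
\[
B_N(s)=\frac{e^{s\sqrt N}-1-s\sqrt N}{N},\qquad \Lambda_N(s)=\log\bigl(1+B_N(s)\bigr).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $D\in(0,2)$ there is a constant $K$, depending only on $D$, with the following property. Let $X$ be a random vector in $\RR^n$ satisfying \eqref{eq:P} with $\lambda=1$, and let $N\ge1$ be such that $\EE|X-\EE X|^2\le N$. Then the law of $X$ satisfies $\Tbar_\theta$ with
\[
\theta=\theta\bigl[(1+KN^{-1/150})\Lambda_N,\,D\bigr].
\]
\end{theorem}

Applying \eqref{eq:P} to the coordinates shows that one can always take $N=n$. Neither the function $\Lambda_N$ nor the range of $D$ can be improved. To state this, call $\theta$ \emph{radial} if $\theta(x)=\alpha(|x|)$ for a convex, lower semicontinuous $\alpha\colon[0,\infty)\to[0,\infty]$ with $\alpha(0)=0$, and put $\alpha^*(s)=\sup_{r\ge0}\{sr-\alpha(r)\}$.

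\begin{theorem}\label{thm:opt}
Let $\theta=\alpha(|\cdot|)$ be a radial cost on $\RR^n$.
\begin{itemize}
\item[(i)] Let $1<N\le n-1$, let $\omega$ be the uniform distribution on the sphere of radius $\sqrt N$ centered at the origin, and let
\[
\mu_{n,N}=\Bigl(1-\frac1N\Bigr)\omega+\frac1N\,\delta_0 .
\]
Then $\mu_{n,N}$ satisfies the assumptions of Theorem \ref{thm:main}. If it satisfies $\Tbar^+_\theta$, then $\alpha^*(s)\ge(1-4/\sqrt N)\Lambda_N(s)$ for all $s\in[0,2]$.
\item[(ii)] There is a measure on $\RR^n$ satisfying \eqref{eq:P} with $\lambda=1$, for which each of $\Tbar^+_\theta$ and $\Tbar^-_\theta$ implies $\alpha^*(2)=\infty$.
\end{itemize}
\end{theorem}

Call a cost \emph{admissible} in $\RR^n$ if $\Tbar_\theta$ holds for every measure on $\RR^n$ which satisfies \eqref{eq:P} with $\lambda=1$. The two theorems show that, up to a dilation by $1+o(1)$, there is a largest admissible radial cost.

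\begin{corollary}\label{cor:cost}
Let $\Theta_n=\theta[\Lambda_n,2]$ and $\delta\in(0,1)$. For $n\ge n_0(\delta)$ the cost $x\mapsto\Theta_n((1-\delta)x)$ is admissible in $\RR^n$, and every admissible radial cost satisfies $\theta(x)\le\Theta_n((1+\delta)x)$ for all $x$.
\end{corollary}

The cost $\Theta_n$ has three regimes. With $r=|x|$, it behaves like $r^2/2$ for $r\ll n^{-1/2}$, like $rn^{-1/2}\log(r\sqrt n)$ for $n^{-1/2}\ll r\le\sqrt n$, and like $\log n+2(r-\sqrt n)$ for $r\ge\sqrt n$. For quadratic-linear costs we obtain the optimal constants in the theorem of Adamczak and Strzelecki.

\begin{corollary}\label{cor:CD}
Let $C_n(D)$ be the infimum of those $C$ for which $\theta_{C,D}$ is admissible in $\RR^n$. Then $C_n(D)<\infty$ if and only if $D<2$. For every $D_0<2$, uniformly in $D\in(0,D_0]$,
\begin{equation}\label{eq:CnD}
C_n(D)=(1+o(1))\sup_{0<s\le D}\frac{2\Lambda_n(s)}{s^2}\qquad(n\to\infty).
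\end{equation}
In particular, if $D=u/\sqrt n\le D_0$, where $u$ may depend on $n$, then
\[
C_n(D)\sim
\begin{cases}
2(e^u-1-u)/u^2&\text{if } u-\log n\to-\infty,\\
2(t-1)t^{-2}\,n/\log n&\text{if } u/\log n\to t\in(1,2],\\
n/(2\log n)&\text{if } u\ge2\log n.
\end{cases}
\]
\end{corollary}

Thus $C$ can be kept bounded if and only if $D=O(n^{-1/2})$, and every fixed $D<2$ requires $C\sim n/(2\log n)$.

\begin{remark}
The dimension enters only through $\Tbar^+$. For $\Tbar^-$ we obtain a dimension-free cost for every $D<2$ (Corollary \ref{cor:minus}). The range covered by \cite[Corollary 4.3]{AS} is $D\le1/2$. The threshold $2$ is the same as in the classical setting \cite{BL}.
\end{remark}

\begin{remark}
The proof in \cite{AS} passes through a modified log-Sobolev inequality for concave functions. The constant in that inequality really is exponential in $\sqrt n$ (Remark \ref{rem:LSI}), so we use a different route.
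\end{remark}

The article is organized as follows. Section \ref{sec:prelim} collects facts about $\Lambda_N$ and infimum convolutions. In Section \ref{sec:Laplace} we estimate exponential moments of convex and concave functions, and in Section \ref{sec:proof} we use these estimates to prove Theorem \ref{thm:main}. Section \ref{sec:examples} contains the proofs of Theorem \ref{thm:opt} and of the corollaries, as well as the results on lower tails. Section \ref{sec:final} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Inside expectations and probabilities we write $f$ and $|\nabla f|$ for $f(X)$ and $|\nabla f(X)|$, and $\|\cdot\|_p$ is the norm of $L_p(\PP)$. The letter $K$ denotes positive constants depending only on $D$, which may change between occurrences. When $N$ is fixed we write $B=B_N$ and $\Lambda=\Lambda_N$.

\subsection{The functions $B_N$ and $\Lambda_N$}

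Set
\[
\ell(u)=e^u-1-u,\qquad \varphi(u)=\frac{\ell(u)}{u^2}=\int_0^1(1-t)e^{tu}\,dt .
\]
The function $\varphi$ is increasing on $\RR$, and $\varphi(u+v)\le e^v\varphi(u)$ for $v\ge0$. We have $B(s)=s^2\varphi(s\sqrt N)\ge s^2/2$, and the power series of $B$ shows that $t\mapsto B(\sqrt t)$ is convex. We will also use the inequalities
\begin{equation}\label{eq:elem}
u(e^u-1)\le(2+u)\ell(u)\quad(u\ge0),\qquad \frac{B}{1+B}\le\min\{\Lambda,1\}.
\end{equation}
The first of them is a rearrangement of $\ell(u)\ge u^2/2$.

\begin{lemma}\label{le:Lambda}
Let $N\ge16$.
\begin{itemize}
\item[(a)] On $[0,2]$ the function $\Lambda$ is increasing and convex, and
\[
0\le\Lambda(s)-(s\sqrt N-\log N)_+\le\log2 .
\]
\item[(b)] For $s\ge0$ and $r\ge1$ we have $\Lambda(rs)\le r^{5\log N}\Lambda(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $u=s\sqrt N$. If $s\le2$, then $u\le N-1$, so $1+B(s)=(N-1-u+e^u)/N$ lies between $\max\{1,e^u/N\}$ and twice this number. Moreover, $\Lambda''(s)$ has the sign of $(N+1-u)e^u-1$, which is positive. This proves (a).

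For $s>0$, the first inequality in \eqref{eq:elem} gives
\[
\frac{s\Lambda'(s)}{\Lambda(s)}\le(2+u)\frac{B(s)}{(1+B(s))\Lambda(s)} .
\]
If $u\le3\log N$, the right-hand side is at most $2+u\le5\log N$. If $u\ge3\log N$, then $\Lambda(s)\ge\log(e^u/(2N))\ge u/2$, and it is at most $2(2+u)/u\le5\log N$. Integration yields (b).
\end{proof}

\subsection{Infimum convolution and duality}

For a convex function $f\colon\RR^n\to\RR$, the number $|\nabla f(x)|$ is the largest norm of a subgradient of $f$ at $x$. In particular it is upper semicontinuous in $x$.

Let $\mathcal F$ be the class of convex Lipschitz functions on $\RR^n$ which are bounded from below. Let $\Psi_D$ be the class of continuous, convex, nondecreasing functions $\psi$ on $[0,D]$ with $\psi(0)=0$. For $f\in\mathcal F$, $\psi\in\Psi_D$, and $s\ge0$, define
\[
Q_\psi f(x)=\inf_y\{f(y)+\theta[\psi,D](x-y)\},\qquad f_s(x)=\inf_y\{f(y)+s|x-y|\}.
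\]
Both functions belong to $\mathcal F$, and their Lipschitz constants are at most $D$ and $s$, respectively. We will use the following case of the duality theorem from \cite[Proposition 4.5]{GRST}, in the form given in \cite[Lemma 2.5]{AS}.

\begin{lemma}\label{le:dual}
Let $\EE|X|<\infty$, $\psi\in\Psi_D$, and $\theta=\theta[\psi,D]$. If $\EE Q_\psi f+\log\EE e^{-f}\le0$ for all $f\in\mathcal F$, then the law of $X$ satisfies $\Tbar^+_\theta$. If $\log\EE e^{Q_\psi f}\le\EE f$ for all $f\in\mathcal F$, then it satisfies $\Tbar^-_\theta$.
\end{lemma}

The next lemma consists of standard facts of convex analysis.

\begin{lemma}\label{le:Q}
Let $f\in\mathcal F$, $\psi,\tilde\psi\in\Psi_D$, and $g=Q_\psi f$.
\begin{itemize}
\item[(a)] The function $s\mapsto f_s(x)$ is nondecreasing, and $f_s\le f$, with equality on the set $\{|\nabla f|\le s\}$. Moreover, $|\nabla f_s|\le\min\{|\nabla f|,s\}$.
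\item[(b)] $g=\sup_{0\le s\le D}\{f_s-\psi(s)\}$.
\item[(c)] $f\ge g+\psi(|\nabla g|)$ and $Q_{\tilde\psi}f\ge g+(\psi-\tilde\psi)(|\nabla g|)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|\nabla f(x)|\le s$, the subgradient inequality gives $f(y)+s|x-y|\ge f(x)$ for all $y$. Hence $f_s(x)=f(x)$, and every subgradient of $f_s$ at $x$ is a subgradient of $f$. The rest of (a) is clear.

The Legendre transform turns infimum convolutions into sums. Thus $g^*(p)=f^*(p)+\psi(|p|)$ for $|p|\le D$, and
\[
g(x)=\sup_{|p|\le D}\{\langle p,x\rangle-f^*(p)-\psi(|p|)\},\qquad
f_s(x)=\sup_{|p|\le s}\{\langle p,x\rangle-f^*(p)\}.
\]
As $\psi$ is nondecreasing, (b) follows. For (c), take a subgradient $p$ of $g$ at $x$ with $|p|=|\nabla g(x)|$. Then $g(x)=\langle p,x\rangle-f^*(p)-\psi(|p|)$. On the other hand, $f(x)\ge\langle p,x\rangle-f^*(p)$ and $Q_{\tilde\psi}f(x)\ge\langle p,x\rangle-f^*(p)-\tilde\psi(|p|)$.
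\end{proof}

\section{From convex Poincar\'e to exponential moments of convex and concave functions}\label{sec:Laplace}

In this section and the next one, $X$ satisfies \eqref{eq:P} with $\lambda=1$, and $D\in(0,2)$ is fixed.

\subsection{Convex functions}

Applying the Poincar\'e inequality to $e^{g/2}$ is a classical way to obtain exponential integrability \cite{AidaStroock,BL}. We use a variant which preserves convexity, together with the moment argument from the proof of \cite[Proposition 2.2]{AS}.

\begin{proposition}\label{prop:upper}
If $g$ is convex and $D$-Lipschitz, then
\[
\log\EE e^{g-\EE g}\le\EE\bigl(\tfrac12|\nabla g|^2+K|\nabla g|^3\bigr).
\]
\end{proposition}

\begin{proof}
Assume that $\EE g=0$. Let $\delta=(2-D)/4$ and choose $a=a(D)\ge2$ with $\sqrt{1-4/a^2}\ge D/2+\delta$. By Chebyshev's inequality, $q:=\PP(g\ge a)\le4/a^2$.

For $M>a$, let $\chi_M(t)=(e^{(t-a)/2}-1)_+$ for $t\le M$, and extend this function along its tangent line for $t>M$. Then $G=\chi_M(g)$ is convex and Lipschitz, it vanishes outside $\{g\ge a\}$, and $|\nabla G|\le\frac D2(G+1)\indbr{g\ge a}$. Since $(\EE G)^2\le q\,\EE G^2$, the inequality \eqref{eq:P} gives
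\[
\sqrt{1-q}\,\|G\|_2\le\sqrt{\Var G}\le\frac D2\bigl(\|G\|_2+\sqrt q\bigr).
\]
Hence $\|G\|_2\le\sqrt q/\delta$. Letting $M\to\infty$, we obtain
\[
\EE e^g\indbr{g\ge a}\le e^a(1+1/\delta)^2q\le K\,\EE g_+^3 .
\]
Since $e^t\le1+t+t^2/2+e^at_+^3/6+e^t\indbr{t\ge a}$ for all real $t$, it follows that
\[
\EE e^g\le1+\tfrac12\EE|\nabla g|^2+K\,\EE g_+^3 .
\]

Put $m=\|g_+\|_3$ and $\gamma=\||\nabla g|\|_3$. We have $m<\infty$, because $\EE e^g\indbr{g\ge a}<\infty$. By \eqref{eq:P} for the convex functions $g_+^{3/2}$ and $g$, and by H\"older's inequality,
\[
m^3=\Var g_+^{3/2}+(\EE g_+^{3/2})^2\le\tfrac94\EE g_+|\nabla g|^2+(\EE g^2)^{3/2}\le\tfrac94m\gamma^2+\gamma^3 .
\]
This forces $m\le2\gamma$, and the assertion follows.
\end{proof}

\begin{corollary}\label{cor:minus}
The law of $X$ satisfies $\Tbar^-_\theta$ with $\theta=\theta[\psi,D]$ and $\psi(s)=s^2/2+Ks^3$.
\end{corollary}

\begin{proof}
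Let $f\in\mathcal F$ and $g=Q_\psi f$. By Proposition \ref{prop:upper} and Lemma \ref{le:Q}(c), $\log\EE e^g\le\EE g+\EE\psi(|\nabla g|)\le\EE f$. Now apply Lemma \ref{le:dual}.
\end{proof}

\subsection{Concave functions}

In \cite[Lemma 2.4]{AS} a convex function is bounded from below by one of its tangent planes. We average over the tangent planes instead (cf.\ \cite[Corollary 6]{HRB}), and combine the resulting one-sided bound with the variance estimate, as in the proof of Bennett's inequality \cite{Ben}.

\begin{proposition}\label{prop:lower}
Assume that $N\ge16$ and $\EE|X-\EE X|^2\le N$. If $g$ is convex and $\||\nabla g|\|_2\le\sigma\le D$, then
\begin{align}
\EE e^{\EE g-g}&\le1+\bigl(e^{K\sigma\log N}+N^{-1}\bigr)B(\sigma),\label{eq:lower1}\\
\log\EE e^{\EE g-g}&\le\bigl(1+KN^{-1/2}\log^2N\bigr)\Lambda(\sigma).\label{eq:lower2}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $\EE X=0$ and $\sigma>0$. Let $p(y)$ be a measurable choice of a subgradient of $g$ at $y$. Taking expectations in $g(x)\ge g(X)+\langle p(X),x-X\rangle$, we get for every $x$
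\[
\EE g-g(x)\le\EE\langle p(X),X\rangle-\langle\EE p(X),x\rangle\le\sigma\bigl(\sqrt N+\langle v,x\rangle\bigr),
\]
where $v=-\EE p(X)/\sigma$ and $|v|\le1$. Thus $W=\EE g-g(X)$ and $Y=\langle v,X\rangle$ satisfy
\begin{equation}\label{eq:W}
\EE W=0,\qquad\EE W^2\le\sigma^2,\qquad W\le\sigma(\sqrt N+Y).
\end{equation}
Proposition \ref{prop:upper}, used with $D'=(D+2)/2$ in place of $D$, gives $\EE e^{D'Y}\le K$. Hence for $T=K\log N$ with $K$ large enough,
\[
\EE(1+Y)^2e^{DY}\indbr{Y>T}\le N^{-2}.
\]

If $W\le\sigma(\sqrt N+T)$, then $\ell(W)\le W^2\varphi(\sigma(\sqrt N+T))$. Otherwise $W>0$ and $Y>T$, and so
\[
\ell(W)\le\sigma^2(\sqrt N+Y)^2\varphi(\sigma\sqrt N)e^{\sigma Y}\le NB(\sigma)(1+Y)^2e^{DY}.
\]
Consequently,
\[
\EE e^W-1=\EE\ell(W)\le\sigma^2\varphi\bigl(\sigma(\sqrt N+T)\bigr)+B(\sigma)/N .
\]
The first term on the right is at most $e^{\sigma T}B(\sigma)$, which gives \eqref{eq:lower1}. It is also at most $B(r\sigma)$, where $r=1+T/\sqrt N$. By Bernoulli's inequality and Lemma \ref{le:Lambda}(b),
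\[
\log\EE e^W\le(1+N^{-1})\Lambda(r\sigma)\le(1+N^{-1})\,r^{5\log N}\Lambda(\sigma),
\]
which implies \eqref{eq:lower2}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The main task is to deduce $\Tbar^+$ from Proposition \ref{prop:lower} without losing a constant factor. We prove two approximate forms of the dual inequality. The first has a small additive error. The second applies when the gradient is small on average, and its error is proportional to the probability that the gradient is large. We then remove both errors by comparing the infimum convolutions for three slightly different costs. This comparison plays the role of the Hamilton--Jacobi argument of \cite{BGL} used in \cite{GRSST,AS}.

Assume that $\EE|X-\EE X|^2\le N$, and set
\[
\eps=N^{-1/150},\qquad\tau=N^{-9/20}.
\]
Until the last paragraph of this section we assume that $N\ge N_0$, where $N_0$ is large enough and depends only on $D$. In particular $\eps\le1/20$ and $\tau\le D$, and by Lemma \ref{le:Lambda}(a),
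\begin{equation}\label{eq:tau}
\Lambda(s)\ge\tfrac12s\sqrt N\quad\text{for }s\in[\tau,2],\qquad\text{so that}\quad\Lambda(\tau)\ge\tfrac12N^{1/20}.
\end{equation}

\begin{lemma}\label{le:additive}
Let $\psi=(1+8\eps)\Lambda$. Then for every $f\in\mathcal F$,
\[
\EE Q_\psi f+\log\EE e^{-f}\le\eps N^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\eps/(10\log N)$ and $s_k=D(1+\eta)^{-k}$ for $k\ge0$. If $s\in[s_{k+1},s_k]$, then $f_s\le f_{s_k}$, and $\Lambda(s_k)\le(1+\eps)\Lambda(s)$ by Lemma \ref{le:Lambda}(b). Also $f_0\le f_{s_k}$ and $\Lambda(s_k)\to0$. Since $(1+\eps)(1+2\eps)\le1+8\eps$, Lemma \ref{le:Q}(b) gives
\[
Q_\psi f\le\sup_k\{f_{s_k}-(1+2\eps)\Lambda(s_k)\}.
\]
On the other hand, by \eqref{eq:lower2}, for every $k$,
\[
\log\EE e^{-f}\le\log\EE e^{-f_{s_k}}\le-\EE f_{s_k}+(1+\eps)\Lambda(s_k).
\]
With $\xi_k=f_{s_k}(X)-\EE f_{s_k}$ we therefore have
\[
\EE Q_\psi f+\log\EE e^{-f}\le\sum_{k\ge0}\EE\bigl(\xi_k-\eps\Lambda(s_k)\bigr)_+ .
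\]
By \eqref{eq:P}, $\EE\xi_k^2\le s_k^2$, so the $k$-th term is at most $s_k$. If $s_k>\tau$, then \eqref{eq:tau} and the inequality $(x-a)_+\le x^2/(4a)$ show that it is also at most $s_k/(2\eps\sqrt N)$. Summing the two geometric series, we bound the right-hand side by
\[
\Bigl(1+\frac1\eta\Bigr)\Bigl(\tau+\frac1{\eps\sqrt N}\Bigr)\le\frac{40\tau\log N}{\eps}\le\eps N^{-1/4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:local}
Let $g\in\mathcal F$ be $D$-Lipschitz, with $\EE\Lambda(|\nabla g|)\le N^{-1/4}$. Let $U$ be a random variable such that $U\ge(1+8\eps)\Lambda(|\nabla g(X)|)$. Then
\[
\log\EE e^{\EE g-g-U}\le\frac5\eps\,\PP(|\nabla g|>\tau)-\eps\,\EE\min\{U,2\eps^2\}.
\]
\end{lemma}

\begin{proof}
Introduce the notation
\begin{gather*}
S=\min\{|\nabla g(X)|,\tau\},\qquad\sigma=\|S\|_2,\qquad q=\PP(|\nabla g|>\tau),\\
b=\EE\min\{B(S),\eps^2\},\qquad\widetilde U=\min\{U,2\eps^2\}.
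\end{gather*}
Since $\log(1+x)\ge(1-\eps^2)x$ on $[0,\eps^2]$, we have $\min\{\Lambda,\eps^2\}\ge(1-\eps^2)\min\{B,\eps^2\}$. As $1+8\eps\le2$, this gives
\begin{equation}\label{eq:b}
b\le2N^{-1/4},\qquad\EE\widetilde U\ge(1+8\eps)(1-\eps^2)\,b .
\end{equation}

\emph{Step 1. We show that}
\begin{equation}\label{eq:Jensen}
\sigma^2/2\le B(\sigma)\le b .
\end{equation}
Let $u_0=\frac78\log N$ and $t_0=u_0^2/N$. Put $\Gamma(t)=B(\sqrt t)$ for $0\le t\le t_0$, and extend $\Gamma$ along its tangent line for $t>t_0$. Then $\Gamma$ is convex and increasing, and $\Gamma(t)\le B(\sqrt t)$ for all $t\ge0$. We have
\[
\tfrac12N^{-1/8}\le\Gamma(t_0)\le N^{-1/8},\qquad\Gamma'(t_0)=\frac{e^{u_0}-1}{2u_0}\le N^{7/8}.
\]
Thus $\Gamma(\tau^2)\le N^{-1/8}+N^{-1/40}\le\eps^2$, and so $\Gamma(S^2)\le\min\{B(S),\eps^2\}$. By Jensen's inequality and \eqref{eq:b}, $\Gamma(\sigma^2)\le b<\Gamma(t_0)$. Hence $\sigma^2<t_0$ and $B(\sigma)=\Gamma(\sigma^2)\le b$, which proves \eqref{eq:Jensen}.

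\emph{Step 2. The truncated function $g_\tau$.} Let $W=\EE g_\tau-g_\tau(X)$. By Lemma \ref{le:Q}(a), $\||\nabla g_\tau|\|_2\le\sigma\le\tau$. Therefore \eqref{eq:P}, \eqref{eq:lower1}, and \eqref{eq:Jensen} give
\[
\EE W^2\le2b,\qquad\EE e^W\le1+(1+\eps)b .
\]
The variable $V=1-e^{-\widetilde U}$ satisfies $(1-\eps^2)\widetilde U\le V\le2\eps^2$, and so
\[
Ve^W\ge V+VW\ge V-\frac{V^2}{2\eps}-\frac{\eps W^2}2\ge(1-\eps)V-\frac{\eps W^2}{2}\ge(1-2\eps)\widetilde U-\frac{\eps W^2}2 .
\]
It follows that
\begin{equation}\label{eq:step2}
\EE e^{W-\widetilde U}=\EE e^W-\EE Ve^W\le1+(1+2\eps)b-(1-2\eps)\EE\widetilde U .
\end{equation}

\emph{Step 3. The truncation error.} The variable $\Delta=g(X)-g_\tau(X)$ is nonnegative. By Lemma \ref{le:Q}(a) it vanishes outside an event of probability $q$, and $q\le N^{-1/4}/\Lambda(\tau)\le1/2$. Hence $(\EE\Delta)^2\le q\,\EE\Delta^2$, which implies $(\EE\Delta)^2\le2q\Var\Delta$. We apply \eqref{eq:P} to $g$ and to $g_\tau$ separately. Since $\||\nabla g|\|_2\le\sigma+2\sqrt q$, we get $\sqrt{\Var\Delta}\le2\sigma+2\sqrt q$. Thus, by \eqref{eq:Jensen},
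\begin{equation}\label{eq:step3}
\EE\Delta\le3\sigma\sqrt q+3q\le\frac{\eps\sigma^2}2+\Bigl(\frac9{2\eps}+3\Bigr)q\le\eps b+\frac{5q}\eps .
\end{equation}

Finally, $\EE g-g(X)-U\le\EE\Delta+W-\widetilde U$. By \eqref{eq:step2} and \eqref{eq:step3},
\[
\log\EE e^{\EE g-g-U}\le\frac{5q}\eps+(1+3\eps)b-(1-2\eps)\EE\widetilde U .
\]
For $\eps\le1/20$ we have $1+3\eps\le(1-3\eps)(1+8\eps)(1-\eps^2)$. So \eqref{eq:b} gives $(1+3\eps)b\le(1-3\eps)\EE\widetilde U$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $j=0,1,2$ let $\psi_j=(1+(8+j)\eps)\Lambda$. These functions belong to $\Psi_D$ by Lemma \ref{le:Lambda}(a). We will prove $\Tbar_\theta$ for $\theta=\theta[\psi_2,D]$.

We begin with $\Tbar^+_\theta$. Fix $f\in\mathcal F$ and put $g_j=Q_{\psi_j}f$. By Lemma \ref{le:dual}, it suffices to show that
\[
Z:=\EE g_2+\log\EE e^{-f}\le0 .
\]
By Lemma \ref{le:Q}(c), for $j=1,2$,
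\begin{equation}\label{eq:layers}
f-g_j\ge(1+8\eps)\Lambda(|\nabla g_j|),\qquad g_{j-1}-g_j\ge\eps\Lambda(|\nabla g_j|).
\end{equation}
If $\EE\Lambda(|\nabla g_j|)>N^{-1/4}$ for $j=1$ or $j=2$, then $\EE g_2\le\EE g_0-\eps N^{-1/4}$, and $Z\le0$ by Lemma \ref{le:additive}.

Otherwise Lemma \ref{le:local} applies to both $g_1$ and $g_2$. Let $q_j=\PP(|\nabla g_j|>\tau)$. First take $g=g_1$ and $U=f(X)-g_1(X)$, which gives $\EE g_1+\log\EE e^{-f}\le5q_1/\eps$. By \eqref{eq:layers}, $\EE g_1-\EE g_2\ge\eps\Lambda(\tau)q_2$, and so
\begin{equation}\label{eq:first}
Z\le\frac5\eps\,q_1-\eps\Lambda(\tau)\,q_2 .
\end{equation}
Next take $g=g_2$ and $U=f(X)-g_2(X)$. On the event $\{|\nabla g_1(X)|>\tau\}$ we have $U\ge f(X)-g_1(X)\ge\Lambda(\tau)\ge2\eps^2$. Hence
\begin{equation}\label{eq:second}
Z\le\frac5\eps\,q_2-2\eps^3q_1 .
\end{equation}
If $Z$ were positive, \eqref{eq:first} and \eqref{eq:second} would give $q_1,q_2>0$ and $2\eps^6\Lambda(\tau)<25$. This is impossible for large $N$, since $2\eps^6\Lambda(\tau)\ge N^{1/100}$ by \eqref{eq:tau}. Thus $\Tbar^+_\theta$ holds.

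By Corollary \ref{cor:minus}, $\Tbar^-_\theta$ will follow once we check that $s^2/2+Ks^3\le\psi_2(s)$ on $[0,D]$. For $s\le\tau$ this is true because $\Lambda(s)\ge\log(1+s^2/2)\ge(1-\tau^2)s^2/2$ and $\tau=o(\eps)$. For $s\ge\tau$ it follows from \eqref{eq:tau}.

We have proved the theorem for $N\ge N_0$, with the factor $1+10N^{-1/150}$. If $1\le N<N_0$, we apply this result with $N_0$ in place of $N$. On $[0,2]$ we have $\Lambda_{N_0}(s)\le Ks^2$ and $\Lambda_N(s)\ge\log(1+s^2/2)\ge s^2/4$, so it is enough to enlarge $K$.
\end{proof}

\section{Examples and optimality of the constants}\label{sec:examples}

\subsection{The extremal measures}

Mixtures of measures were considered in \cite[Proposition 5.3]{AS}, following Chafa\"{\i} and Malrieu \cite{CM}, and we start from the same decomposition of the variance. For $\mu_{n,N}$, the variance on the sphere is controlled by the tangential part of the gradient, and the contribution of the atom by the radial part.

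\begin{proof}[Proof of Theorem \ref{thm:opt}]
(i) Write $\mu=\mu_{n,N}$ and $p=1/N$. This measure is centered and its second moment equals $N-1$. Let $f$ be smooth and convex. Denote its radial derivative by $\partial_rf$ and its tangential gradient by $\nabla_Tf$. We have
\[
\Var_\mu f=(1-p)\Var_\omega f+p(1-p)\bigl(\EE_\omega f-f(0)\bigr)^2 .
\]
The spectral gap of the unit sphere in $\RR^n$ equals $n-1$, so
\[
\Var_\omega f\le\frac N{n-1}\,\EE_\omega|\nabla_Tf|^2\le\EE_\omega|\nabla_Tf|^2 .
\]
By Jensen's inequality and the tangent inequality,
\[
0\le\EE_\omega f-f(0)\le\sqrt N\,\EE_\omega\partial_rf .
\]
Since $pN=1$, we obtain $\Var_\mu f\le(1-p)\EE_\omega|\nabla f|^2\le\EE_\mu|\nabla f|^2$. A general convex $f$ is handled by mollification, because $\mu$ has compact support and $|\nabla f|$ is locally bounded and upper semicontinuous.

Assume now that $\mu$ satisfies $\Tbar^+_\theta$. For any $X\sim\mu$, $Y\sim\nu$, and $s\ge0$,
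\[
s\bigl(\EE|X|-\EE|Y|\bigr)\le s\,\EE|X-\EE(Y|X)|\le\EE\,\theta\bigl(X-\EE(Y|X)\bigr)+\alpha^*(s).
\]
Hence $s(\EE|X|-\EE|Y|)\le H(\nu|\mu)+\alpha^*(s)$. Choose $d\nu$ proportional to $e^{-s|x|}d\mu$. With $u=s\sqrt N$ and $y=p(e^u-1)=B(s)+pu$, we get
\[
\alpha^*(s)\ge s\,\EE|X|+\log\EE e^{-s|X|}=\log(1+y)-pu .
\]
Now $\log(1+y)-\Lambda(s)=-\log(1-pu/(1+y))\ge pu/(1+y)$. Using \eqref{eq:elem}, we arrive at
\[
\alpha^*(s)\ge\Lambda(s)-\frac{puy}{1+y}\ge\Lambda(s)-p(2+u)\frac{B(s)}{1+B(s)}\ge\Bigl(1-\frac{2+u}N\Bigr)\Lambda(s).
\]
For $s\le2$ we have $(2+u)/N\le4/\sqrt N$, which proves (i).

(ii) Let $\mu$ be the measure on the first coordinate axis with density $e^{-2|x_1|}$. It satisfies the Poincar\'e inequality with $\lambda=1$ for all locally Lipschitz functions (see \cite{BL}). For $0<t<2$, let $d\nu$ be proportional to $e^{tx_1}d\mu$, and put $m=\int x_1\,d\nu$. By Jensen's inequality, both $\cTbar_\theta(\nu|\mu)$ and $\cTbar_\theta(\mu|\nu)$ are at least $\alpha(m)\ge tm-\alpha^*(t)$. On the other hand, $H(\nu|\mu)=tm+\log(1-t^2/4)$. So each of the two transportation inequalities gives $\alpha^*(2)\ge\alpha^*(t)\ge-\log(1-t^2/4)$, and we let $t\to2$.
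\end{proof}

\subsection{Proofs of the corollaries}

By Lemma \ref{le:Lambda}(b), uniformly in $s$,
\[
\Lambda_n(s)\le\Lambda_{n-1}\bigl(s\sqrt{n/(n-1)}\bigr)\le(1+o(1))\Lambda_{n-1}(s).
\]
Thus Theorem \ref{thm:opt} with $N=n-1$ shows that every radial cost admissible in $\RR^n$ satisfies
\begin{equation}\label{eq:necessary}
\alpha^*\ge(1-o(1))\Lambda_n\ \text{ on }[0,2],\qquad\alpha^*=\infty\ \text{ on }[2,\infty),
\end{equation}
where the term $o(1)$ depends only on $n$.

\begin{proof}[Proof of Corollary \ref{cor:cost}]
Convexity of $\Lambda_n$ on $[0,2]$ gives
\[
\Theta_n((1-\delta)x)\le\theta\bigl[(1-\delta)^{-1}\Lambda_n,\,2(1-\delta)\bigr](x).
\]
For large $n$ the right-hand side is admissible by Theorem \ref{thm:main}. Conversely, for large $n$, \eqref{eq:necessary} implies that an admissible radial cost satisfies
\[
\theta(x)\le\theta\bigl[(1+\delta)^{-1}\Lambda_n,\,2\bigr](x)=(1+\delta)^{-1}\Theta_n((1+\delta)x).\qedhere
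\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CD}]
For the cost $\theta_{C,D}$ we have $\alpha^*(s)=Cs^2/2$ on $[0,D]$. Hence Theorem \ref{thm:opt}(ii) gives $C_n(D)=\infty$ for $D\ge2$, and \eqref{eq:necessary} gives the lower bound in \eqref{eq:CnD}. If $D\le D_0<2$ and $Cs^2/2\ge\kappa\Lambda_n(s)$ on $[0,D]$, then $\theta_{C,D}\le\theta[\kappa\Lambda_n,D_0]$. So Theorem \ref{thm:main}, applied with $D_0$, gives both the finiteness of $C_n(D)$ and the upper bound in \eqref{eq:CnD}.

The supremum in \eqref{eq:CnD} equals $\sup_{0<v\le u}F(v)$, where $F(v)=2nv^{-2}\log(1+\ell(v)/n)$. If $u-\log n\to-\infty$, then $F(v)\sim2\varphi(v)$ uniformly for $v\le u$, and $\varphi$ is increasing. This settles the first case. In the other two cases, note that $F(v)\le2\varphi(v)\le\sqrt n$ for $v\le\frac12\log n$. For $v=t\log n\le2\sqrt n$ with $t\ge1/2$, Lemma \ref{le:Lambda}(a) gives
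\[
F(v)=\frac{2(t-1)_+}{t^2}\,\frac n{\log n}+O\Bigl(\frac n{\log^2n}\Bigr).
\]
The function $2(t-1)/t^2$ increases on $[1,2]$ and attains its maximum $1/2$ at $t=2$.
\end{proof}

\subsection{Lower tails of convex functions}

The next proposition answers \cite[Question 7.3]{AS}. For deviations up to about $\sqrt n$, the convex Poincar\'e inequality gives nothing better than Chebyshev's bound, and exponential decay begins right after this point.

\begin{proposition}
If $X$ in $\RR^n$ satisfies \eqref{eq:P} with $\lambda=1$, and $g$ is convex and $1$-Lipschitz, then for all $D\in(0,2)$ and $t>0$,
\[
\PP(g\le\EE g-t)\le\min\bigl\{t^{-2},\,Ke^{-D(t-\sqrt n)}\bigr\}.
\]
On the other hand, whenever $\sqrt2<t\le\sqrt{n-1}$, there are such $X$ and $g$ with
\[
\PP(g\le\Med g-t)=t^{-2}.
\]
\end{proposition}

\begin{proof}
The first bound is Chebyshev's inequality. The argument leading to \eqref{eq:W} gives $\EE g-g(X)\le\sqrt n+\langle v,X-\EE X\rangle$ with $|v|\le1$. The second bound therefore follows from Proposition \ref{prop:upper} and Markov's inequality. For the example, take $X\sim\mu_{n,t^2}$ and $g(x)=|x|$. Then $\Med g=t$ and $\PP(g=0)=t^{-2}$.
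\end{proof}

\begin{remark}\label{rem:LSI}
Fix $c>0$, and let $N=n-1$, $X\sim\mu_{n,N}$, and $g(x)=c(|x|-1)_+$. As $n\to\infty$,
\[
\Ent e^{-g}=\EE\bigl(-ge^{-g}\bigr)-\EE e^{-g}\log\EE e^{-g}\sim\frac{\log N}N,
\]
whereas $\EE|\nabla g|^2e^{-g}\le c^2e^{-c(\sqrt N-1)}$. Thus the constant in the modified log-Sobolev inequality for concave $c$-Lipschitz functions \cite[Theorem 3.4]{AS} has to be at least $e^{(c-o(1))\sqrt n}$, although the constant in the transportation inequality is only of order $n/\log n$.
\end{remark}

\section{Further questions}\label{sec:final}

Our results are sharp asymptotically, and we do not know the exact value of $C_n(D)$ for a given $n$ and $D<2$. We have not tried to optimize the exponent $1/150$ in Theorem \ref{thm:main}, or the growth of $K$ as $D\to2$. It would also be interesting to find an optimal non-radial cost which takes into account the whole covariance matrix of $X$, and not only its trace.

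\end{document}
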